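\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ntr}{\overline{tr}}
\DeclareMathOperator{\diag}{diag}
\def\AA{{\bm A}}\def\DD{{\bm D}}\def\GG{{\bm G}}\def\HH{{\bm H}}\def\II{{\bm I}}
\def\JJ{{\bm J}}\def\LL{{\bm L}}\def\MM{{\bm M}}\def\OO{{\bm O}}\def\PP{{\bm P}}
\def\TT{{\bm T}}\def\XX{{\bm X}}
\def\aa{{\bm a}}\def\bb{{\bm b}}\def\ee{{\bm e}}\def\hh{{\bm h}}\def\rr{{\bm r}}
\def\uu{{\bm u}}\def\vv{{\bm v}}\def\ww{{\bm w}}\def\xx{{\bm x}}\def\yy{{\bm y}}
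\def\bbeta{{\bm\beta}}\def\eeta{{\bm\eta}}\def\rrho{{\bm\rho}}\def\oomega{{\bm\omega}}
\def\DDelta{{\bm\Delta}}\def\SSigma{{\bm\Sigma}}
\def\cR{\mathcal{R}}\def\cL{\mathcal{L}}\def\cK{\mathcal{K}}\def\cC{\mathcal{C}}
\def\fp{\mathfrak{p}}\def\fk{\mathfrak{k}}\def\sm{\mathsf{m}}

\title{Homogenization of random reshuffling in high dimensions:\\ {\Large Exact dynamics and limiting risk}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-dimensional limit of stochastic gradient descent (SGD) with random reshuffling on least squares problems. Exact risk curves for multi-pass SGD at batch size one were previously known only for sampling with replacement. We show that, under reshuffling, quadratic statistics of the iterates follow a deterministic curve given by one scalar Volterra equation per epoch. Its kernel is built from the \emph{free cumulants} of the Gram matrix, whereas the kernel for sampling with replacement is built from its moments. The result holds for deterministic data under a delocalization condition, and for all continuous learning rate schedules with values in the stable range. For a constant learning rate and a spectral gap, the approximation is uniform in the number of epochs and gives the limiting risk. We find the exact constant in the cubic law for small learning rates. We also show that reshuffling is not always an advantage, even for isotropic Gaussian data: with many samples per feature, it has smaller limiting risk than sampling with replacement up to the Kaczmarz step size, and larger limiting risk beyond it.
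\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic gradient descent (SGD) is usually analyzed with samples drawn independently, but it is usually run without replacement. The data are shuffled at the start of each epoch, and each sample is then used once. How this variant, \emph{random reshuffling} (RR), compares with independent sampling is a long-standing question \cite{bottou,rechtre}. The known answers are mostly worst-case bounds, expansions for small learning rates, or calculations on highly symmetric examples. They do not say what the risk of RR is on a given large problem at a practical learning rate.

For independent sampling this is understood. Paquette, Paquette, Adlam and Pennington \cite{ppap} showed that, on a high-dimensional least squares problem, quadratic statistics of SGD follow a deterministic curve governed by a Volterra equation. Their argument has two ingredients. Statistics built from the resolvent of the data form a family that is closed under the algorithm. Moreover, if the data are delocalized, the sampling noise acts on this family through a single scalar, the training loss.

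The argument does not apply as it stands to RR. Within an epoch, the drift of RR is the gradient of the loss on the samples \emph{not yet used}. This set is correlated with the iterate, and when the dimension is comparable to the number of samples, the correlation changes the risk at leading order.

In this article we find the limit of RR. We keep the strategy of \cite{ppap}, but we expand the resolvent in powers of its own normalized trace. The coefficients of this expansion are polynomials in the Gram matrix that remove the correlation exactly. The noise again acts through a scalar Volterra equation, now for the loss on the unused samples.

\subsection{Formal problem setup}

We consider a sequence of least squares problems, indexed by the number of samples $n$:
\begin{equation}\label{eq:ls}
\min_{\xx\in\R^d}\ \Big\{\cL(\xx)=\tfrac12\|\AA\xx-\bb\|^2=\sum_{i=1}^n\tfrac12(\aa_i^T\xx-b_i)^2\Big\}.
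\end{equation}
The dimension $d=d(n)$ is arbitrary. The data $(\AA,\bb)$ and the initialization $\xx_0$ are deterministic; for random data we condition on them. We write $\GG=\AA\AA^T$ for the Gram matrix and $\ntr=\frac1n\tr$.

\begin{assumption}[Normalization]\label{ass:norm}
We have $\ntr\GG=1$, and $\|\AA\|$, $\|\bb\|$, $\|\xx_0\|$ are bounded independently of $n$.
\end{assumption}

\begin{assumption}[Delocalization]\label{ass:deloc}
Let $\rr_0=\AA\xx_0-\bb$. For every integer $m\ge0$ and every $\theta>0$, for all large $n$,
\[
\max_{i,l}\big|\big(\GG^m-\ntr(\GG^m)\II\big)_{il}\big|\le n^{\theta-1/2}
\qquad\text{and}\qquad
\max_i|(\GG^m\rr_0)_i|\le n^{\theta-1/2}.
\]
\end{assumption}

\noindent By Cauchy's formula, this follows from entrywise resolvent bounds of the kind assumed in \cite{ppap}, provided they hold for every $\theta>0$. Taking $m=1$ shows that $\max_i|\,\|\aa_i\|^2-1|\to0$.

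\paragraph{Notation.} The norm $\|\cdot\|$ is the Euclidean norm or the operator norm. The empirical spectral measure of $\GG$ is $\mu$. The \emph{spectral measure of a vector} $\rr$ is the measure $\nu$ with $\int f\dif\nu=\rr^Tf(\GG)\rr$. Constants $C,c>0$ never depend on $n$.

\subsection{Algorithmic setup}

Random reshuffling is the iteration
\begin{equation}\label{eq:rr}
\xx_{j+1}=\xx_j-\gamma(j/n)\,(\aa_{i_j}^T\xx_j-b_{i_j})\,\aa_{i_j},\qquad j=0,1,2,\dots,
\end{equation}
where the lists $(i_{kn},\dots,i_{kn+n-1})$, $k\ge0$, are independent uniformly random permutations of $\{1,\dots,n\}$. One unit of time is one epoch.

\begin{assumption}[Learning rate]\label{ass:lr}
The function $\gamma:[0,\infty)\to(0,2)$ is continuous and does not depend on $n$.
\end{assumption}

\noindent Since the rows have asymptotically unit norm, $\gamma=1$ is the Kaczmarz step size. For $\gamma>2$, each step expands distances along the sampled row.

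\subsection{Homogenized reshuffling}

Let $\kappa(z)=\sum_{m\ge0}\kappa_{m+1}z^m$ be the $R$-transform of $\mu$. This is the power series determined by
\begin{equation}\label{eq:Rtransform}
\ntr\big(z^{-1}+\kappa(z)-\GG\big)^{-1}=z .
\end{equation}
Its coefficients $\kappa_1=1$, $\kappa_2=\ntr\GG^2-1,\dots$ are the free cumulants of $\mu$. Expanding this resolvent in $z$ defines monic polynomials $p_m$ of degree $m$:
\begin{equation}\label{eq:appell}
p(z;\lambda)=\frac{1}{1-z(\lambda-\kappa(z))}=\sum_{m\ge0}p_m(\lambda)z^m .
\end{equation}
For example, $p_0=1$, $p_1=\lambda-1$ and $p_2=(\lambda-1)^2-\kappa_2$. We set
\begin{equation}\label{eq:phi}
\varphi_s(\lambda)=\sum_{m\ge0}\frac{(-s)^m}{m!}p_m(\lambda),\qquad
\chi_s(\lambda)=\int_0^s\varphi_u(\lambda)\dif u,\qquad
\cK(s)=\sum_{m\ge0}\frac{(-s)^m}{m!}\kappa_{m+2}.
\end{equation}
These series converge everywhere (Lemma~\ref{lem:appell}).

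\begin{definition}[Homogenized reshuffling]\label{def:hrr}
The state at time $t$ is a vector $\bar\xx_t\in\R^d$ and a function $v_t(\lambda)$, with $\bar\xx_0=\xx_0$ and $v_0=0$. Given the state at an integer time $k$, put $\bar\rr_k=\AA\bar\xx_k-\bb$ and define a measure $\nu_k$ by
\begin{equation}\label{eq:nu}
\int f\dif\nu_k=\bar\rr_k^Tf(\GG)\bar\rr_k+\ntr\big(\GG^2v_k(\GG)f(\GG)\big).
\end{equation}
For $t\in[k,k+1]$, let $\Gamma_t=\int_k^t\gamma(u)\dif u$, and let $\Psi$ solve the Volterra equation
\begin{equation}\label{eq:volterra}
\Psi_t=\int\varphi_{2\Gamma_t}\dif\nu_k+\int_k^t\gamma(u)^2\,\cK(2\Gamma_t-2\Gamma_u)\,\Psi_u\dif u .
\end{equation}
The state on $[k,k+1]$ is
\begin{align}
\bar\xx_t&=\bar\xx_k-\AA^T\chi_{\Gamma_t}(\GG)\bar\rr_k,\label{eq:mean}\\
v_t(\lambda)&=\big(1-\lambda\chi_{\Gamma_t}(\lambda)\big)^2v_k(\lambda)
+\int_k^t\gamma(u)^2\varphi_{2\Gamma_t-2\Gamma_u}(\lambda)\Psi_u\dif u\notag\\
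&\quad-\int_k^t\!\!\int_k^t\gamma(u)\gamma(u')\,\varphi_{2\Gamma_t-\Gamma_u-\Gamma_{u'}}(\lambda)
\Big(\int\varphi_{\Gamma_u}\varphi_{\Gamma_{u'}}\dif\nu_k\Big)\dif u\dif u'.\label{eq:var}
\end{align}
Both $\Gamma$ and $\Psi$ are restarted in each epoch.
\end{definition}

The vector $\bar\xx_t$ plays the role of the mean of the iterate, and $\frac1n\AA^Tv_t(\GG)\AA$ that of its covariance. If one replaces $p_m(\lambda)$ by $\lambda^m$, replaces $\kappa_m$ by $\ntr\GG^m$, and deletes the last line of \eqref{eq:var}, one obtains the equations of \cite{ppap} for sampling with replacement and no regularization. The deleted line is the variance removed by using every sample exactly once.

As a check, take $\GG=\II$ and constant $\gamma$. Then $\varphi_s(1)=1$ and $\cK=0$, so $v_t(1)=\gamma^2t(1-t)\|\rr_0\|^2$ in the first epoch. This is the variance of a Brownian bridge. The total mass $\|\bar\rr_t\|^2+v_t(1)=(1-t+t(1-\gamma)^2)\|\rr_0\|^2$ is what one gets by multiplying a fraction $t$ of the residuals by $1-\gamma$.

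\subsection{Comparison between RR and homogenized reshuffling}

We compare the two through quadratic statistics, under a condition modelled on the one in \cite{ppap}.

\begin{assumption}[Admissible statistics]\label{ass:stat}
The statistic is $\cR(\xx)=\frac12\xx^T\TT\xx+\uu^T\xx+c_0$, where $\TT$ is symmetric and $\|\TT\|$, $\|\uu\|$, $|c_0|$ are bounded. Put $\XX=\AA\TT\AA^T$. For all integers $m,m'\ge0$ there is an $\epsilon>0$ such that, for all large $n$,
\[
\max_i\big|(\GG^m\XX\GG^{m'})_{ii}-\ntr(\GG^m\XX\GG^{m'})\big|\le n^{-\epsilon}.
\]
\end{assumption}

\noindent By Assumption~\ref{ass:deloc}, the training loss and the squared distance to any bounded vector are admissible. Here is one class of data that satisfies all the hypotheses.

\begin{lemma}\label{lem:inv}
Suppose that $(\OO\AA,\OO\bb)$ has the law of $(\AA,\bb)$ for every $\OO\in SO(n)$, and that almost surely Assumption~\ref{ass:norm} holds for all large $n$, with deterministic constants. Let $\xx_0$ and $\cR$ be deterministic and bounded as above. Then Assumptions~\ref{ass:deloc} and~\ref{ass:stat} hold almost surely.
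\end{lemma}

\noindent After rescaling the data by a factor tending to $1$, this covers centered Gaussian rows with any covariance $\SSigma$ such that $\tr\SSigma=1$ and $n\|\SSigma\|\le C$, with noisy linear Gaussian targets. The statistic may be the population risk, in or out of distribution.

Our main result is the following.

\begin{theorem}[RR and homogenized reshuffling]\label{thm:main}
Suppose Assumptions~\ref{ass:norm}--\ref{ass:stat} hold, and define
\begin{equation}\label{eq:Omega}
\Omega_t=\cR(\bar\xx_t)+\tfrac12\ntr\big(\XX v_t(\GG)\big).
\end{equation}
For every $T>0$, in probability as $n\to\infty$,
\[
\sup_{0\le t\le T}\big|\cR(\xx_{\lfloor tn\rfloor})-\Omega_t\big|\to0
\qquad\text{and}\qquad
\sup_{0\le t\le T}\Big|\sum_{j<tn}(\aa_{i_j}^T\xx_j-b_{i_j})^2-\int_0^t\Psi_u\dif u\Big|\to0 .
\]
\end{theorem}

\noindent Thus $\Psi$ describes the loss of each sample just before it is used, which is the running loss recorded during training. Unlike \cite{ppap}, we give no rate of convergence in $n$ and include no ridge term. We do not treat the variant that reuses a single permutation.

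\subsection{Limiting risk}

Let $\gamma\in(0,2)$ be constant. Write $\Psi^{\lambda'}$ for the solution of \eqref{eq:volterra} on $[0,1]$ when $\nu_0$ is the unit mass at $\lambda'$. Put $\sm(\lambda)=1-\lambda\chi_\gamma(\lambda)$ and
\begin{equation}\label{eq:C}
\cC(\lambda,\lambda')=\gamma^2\int_0^1\varphi_{2\gamma(1-u)}(\lambda)\Psi^{\lambda'}_u\dif u
-\gamma^2\int_0^1\!\!\int_0^1\varphi_{\gamma(2-u-u')}(\lambda)\varphi_{\gamma u}(\lambda')\varphi_{\gamma u'}(\lambda')\dif u\dif u' .
\end{equation}
Let $\xx^\star$ be the minimizer of $\cL$ closest to $\xx_0$.

\begin{theorem}[Limiting risk]\label{thm:limit}
Suppose Assumptions~\ref{ass:norm}, \ref{ass:deloc} and~\ref{ass:stat} hold, $\gamma\in(0,2)$ is constant, and the nonzero eigenvalues of $\GG$ are bounded below independently of $n$. Then the equation
\begin{equation}\label{eq:fredholm}
\big(1-\sm(\lambda)^2\big)v_\infty(\lambda)=2\cL(\xx^\star)\,\cC(\lambda,0)+\int\cC(\lambda,\lambda')\,\lambda'^2v_\infty(\lambda')\,\mu(\dif\lambda')
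\end{equation}
has a unique solution on the nonzero spectrum of $\GG$. With $\Omega_\infty=\cR(\xx^\star)+\frac12\ntr(\XX v_\infty(\GG))$, we have $|\Omega_k-\Omega_\infty|\le Ce^{-ck}$ for all integers $k\ge0$. Moreover, for every $\epsilon>0$,
\[
\sup_{k\ge0}\ \Pr\big(|\cR(\xx_{kn})-\Omega_k|>\epsilon\big)\to0\qquad\text{as }n\to\infty .
\]
\end{theorem}

\noindent In particular, $\cR(\xx_{k_nn})-\Omega_\infty\to0$ in probability for every sequence of epochs $k_n\to\infty$.

\subsection{Motivating applications}

\subsubsection{Small learning rates}

Let $\HH=\AA^T\AA$ and let $\bm\Pi$ be the orthogonal projection onto its range. For sampling with replacement, the formula of \cite{ppap} without regularization gives the limiting excess risk $\frac{\gamma}{2-\gamma}\cL(\xx^\star)\frac1n\tr(\TT\bm\Pi)$. Reshuffling gains two powers of $\gamma$.

\begin{corollary}\label{cor:small}
In the setting of Theorem~\ref{thm:limit}, as $\gamma\to0$ and uniformly in $n$,
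\[
\Omega_\infty-\cR(\xx^\star)=\frac{\gamma^3}{24}\,\cL(\xx^\star)\,\frac1n\tr\big(\TT(\HH^2+\kappa_2\bm\Pi)\big)+O(\gamma^4).
\]
\end{corollary}

\subsubsection{Gaussian linear regression}

Let the rows be independent $N(0,\II_d/d)$ vectors, with $n/d\to\alpha>1$. Let $\bb=\AA\bbeta+\bm\xi$, where $\bbeta$ and $\xx_0$ are bounded and $\bm\xi\sim N(0,\sigma^2\II_n/n)$ is independent of $\AA$, with $\sigma>0$. We rescale $(\AA,\bb)$ by a factor tending to $1$ so that $\ntr\GG=1$. In the limit, $\cK(s)=\alpha e^{-\alpha s}$, and $s\mapsto\varphi_s(\lambda)$ is a damped oscillator:
\begin{equation}\label{eq:osc}
\varphi''+(\alpha+\lambda-1)\varphi'+\alpha\lambda\varphi=0,\qquad\varphi_0=1,\quad\varphi'_0=1-\lambda .
\end{equation}
So the mean of RR follows a second-order equation, as a momentum method does, while the mean of SGD with replacement follows gradient flow.

\begin{corollary}\label{cor:gauss}
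Fix $\gamma\in(0,2)$. There is a $c>0$ such that, for all large $\alpha$ and every $k_n\to\infty$, RR satisfies
\[
\|\xx_{k_nn}-\bbeta\|^2=\frac{\sigma^2}{\alpha}\Big(\frac{\gamma}{2-\gamma}+O(e^{-c\alpha})\Big)+o_{\Pr}(1).
\]
For SGD with replacement, the stationary mean of $\|\xx-\bbeta\|^2$ converges to $\frac{\sigma^2}{\alpha}\big(\frac1{\alpha-1}+\frac{\alpha-1}{\alpha}\cdot\frac{\gamma}{2-\gamma}\big)$. The risk of RR minus the risk of SGD with replacement is therefore asymptotically
\[
\frac{\sigma^2}{\alpha^2}\Big(\frac{\gamma}{2-\gamma}-\frac{\alpha}{\alpha-1}+O(e^{-c\alpha})\Big).
\]
For all large $\alpha$, this is negative if $\gamma\le1$ and positive if $\gamma>1$.
\end{corollary}

\subsubsection{Coordinate descent}

Let $\GG$ be positive definite with unit diagonal. Random-permutation coordinate descent on $\frac12\ww^T\GG\ww-\bb^T\ww$, with relaxation $\gamma$, is the iteration \eqref{eq:rr} for $\AA=\GG^{1/2}$ and $\xx=\AA\ww$. The objective gap is $\frac12\|\xx-\xx^\star\|^2$. When $\xx^\star$ is bounded, Theorem~\ref{thm:main} gives the exact convergence curve of this method for every problem that satisfies Assumptions~\ref{ass:norm} and~\ref{ass:deloc}.

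\subsection{Related work}

The closest work is \cite{ppap}, which extends \cite{plpp}. From it we take the delocalization hypotheses, the use of resolvent statistics, and the reduction to a Volterra equation. Exact high-dimensional limits are also known for one-pass SGD \cite{bgj,cpps} and for multi-pass SGD with independent sampling on multi-index models \cite{fanwang}. Dynamical mean-field theory treats a bounded number of steps with batches of size proportional to $n$ \cite{gerbelot}. For reshuffling, Lok, Sonthalia and Rebrova \cite{lok} describe the \emph{mean} iterate of mini-batch gradient descent on least squares. Theorem~\ref{thm:main} describes the iterate itself, including fluctuations that contribute to the risk at leading order. To our knowledge, no exact high-dimensional risk curve for multi-epoch RR at batch size one was known, even for Gaussian data.

Worst-case guarantees for RR are developed in \cite{gop,mkr,safran,liu}. Ying, Yuan, Vlaski and Sayed \cite{ying} studied its steady state for small constant steps, including the cubic order on quadratics; Corollary~\ref{cor:small} gives the high-dimensional constant. Matrix inequalities that would make sampling without replacement uniformly better were proposed in \cite{rechtre,ysj}, and counterexamples appear in \cite{lailim,desa,peng}. Those examples are specially designed, while Corollary~\ref{cor:gauss} concerns the standard Gaussian model. For coordinate descent, exact rates are known for permutation-invariant Hessians \cite{leewright,kly}, and the worst-case complexity was recently found up to constants \cite{lisun}.

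Several of our tools come from elsewhere. The $p_m$ are the free Appell polynomials of Anshelevich \cite{ansh}. Removing self-interaction with the $R$-transform is the Onsager correction of message passing for rotationally invariant matrices \cite{ocw,fan}, where closely related centered polynomials are used in \cite{liuma}. The index counting in Lemma~\ref{lem:cancel} is of the kind used in \cite{tulino,dls}. Averaging the triangular part of a matrix over random orderings, as in \eqref{eq:perm}, goes back to Oswald and Zhou \cite{oz}.

\paragraph{Organization.} Section~\ref{sec:resolvents} contains the resolvent identities and the cancellation lemma. In Section~\ref{sec:block} we solve a version of RR with a fixed number of blocks per epoch. Section~\ref{sec:main} compares it with RR and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, and the corollaries in Section~\ref{sec:apps}.

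\section{Resolvents}\label{sec:resolvents}

Define two power series in two variables:
\[
Q(z,w)=\sum_{m,m'\ge1}\kappa_{m+m'}z^mw^{m'},\qquad
F(z,w;\lambda)=\sum_{m,m'\ge0}p_{m+m'}(\lambda)z^mw^{m'}.
\]

\begin{lemma}\label{lem:appell}
Under Assumption~\ref{ass:norm}, the following hold.
\begin{enumerate}
\item $|\kappa_m|\le C^m$ and $|p_m(\lambda)|\le C^m$ for $m\ge1$, uniformly for $\lambda$ in a bounded set.
\item $\ntr p_m(\GG)=0$ for $m\ge1$, and $\ntr(\GG p_m(\GG))=\kappa_{m+1}$ for $m\ge0$.
\item $\big(1-Q(z,w)\big)\,p(z;\lambda)\,p(w;\lambda)=F(z,w;\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cumulant $\kappa_m$ is a sum over at most $4^m$ noncrossing partitions. Each term is a product of moments times a M\"obius coefficient of size at most $4^m$ \cite{nicaspeicher}. Hence $|\kappa_m|\le(16\|\GG\|)^m$. It follows that $|z(\lambda-\kappa(z))|\le\frac12$ on a disc of fixed radius, and Cauchy's estimate bounds $p_m$.

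Equation \eqref{eq:Rtransform} says that $\ntr p(z;\GG)=1$. Taking the trace of $z(\GG-\kappa(z))p(z;\GG)=p(z;\GG)-\II$ then gives $\ntr(\GG p(z;\GG))=\kappa(z)$. This proves the second claim.

For the third, \eqref{eq:appell} gives
\[
\frac{z}{p(w;\lambda)}-\frac{w}{p(z;\lambda)}=z-w-zw\big(\kappa(z)-\kappa(w)\big)=(z-w)\big(1-Q(z,w)\big).
\]
Multiply by $p(z;\lambda)p(w;\lambda)$ and use $zp(z;\lambda)-wp(w;\lambda)=(z-w)F(z,w;\lambda)$.
\end{proof}

For an entire function $f(y)=\sum_mf_my^m$, define the linear functionals
\[
\fp_\lambda[f]=\sum_mf_mp_m(\lambda),\qquad\fk[f]=\sum_mf_m\kappa_{m+2}.
\]
Then $\varphi_s(\lambda)=\fp_\lambda[e^{-sy}]$ and $\cK(s)=\fk[e^{-sy}]$. By Lemma~\ref{lem:appell} and Cauchy's estimate, for a suitable $C$,
\begin{equation}\label{eq:functional}
|\fp_\lambda[f]|+|\fk[f]|\le C\max_{|y|=C}|f(y)|\qquad\text{for }0\le\lambda\le\|\GG\| .
\end{equation}

\subsection{Consequences of delocalization}

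Call a vector or matrix \emph{$\theta$-flat} if all its entries, including the diagonal ones, are at most $n^{\theta-1/2}$ in absolute value. For $m\ge1$, the matrix $p_m(\GG)$ has trace zero. It is therefore a combination, with bounded coefficients, of the matrices $\GG^j-\ntr(\GG^j)\II$. By Assumption~\ref{ass:deloc}, it is $\theta$-flat for every $\theta>0$ and all large $n$.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $a(1),\dots,a(n)$ be i.i.d.\ random variables. For $1\le s\le\ell$, let $\DD_s=\diag\big(g_s(a(i))\big)_{i\le n}$, where $|g_s|\le C$ and $\E g_s(a(1))=0$. For deterministic vectors $\ww,\vv$ and matrices $\MM_s$, let
\begin{equation}\label{eq:Z}
Z=\ww^T\DD_1\MM_1\DD_2\cdots\MM_{\ell-1}\DD_\ell\vv,\qquad\ell\ge1 .
\end{equation}
\begin{enumerate}
\item If all $\ell+1$ deterministic factors are $\theta$-flat, then $\E Z^{2q}\le C_{\ell,q}\,n^{2q(\ell+1)\theta-q}$ for each integer $q\ge1$.
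\item Let $\epsilon\in(0,\frac12]$. Suppose that all factors but one are $\theta$-flat. Suppose the remaining factor is either a vector of bounded norm, or a matrix of bounded norm whose diagonal entries are $O(n^{-\epsilon})$. Then $\E Z^2\le C_\ell\,n^{2\ell\theta-2\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $Z^{2q}$ as a sum over $2q\ell$ indices, one for each diagonal factor. Group the terms by the pattern of coincidences among the indices. If some index value occurs only once, the term has mean zero. Each remaining pattern has $V\le q\ell$ distinct values, and so at most $n^V$ terms. In the first case, each term is $O(n^{2q(\ell+1)(\theta-1/2)})$, which gives the claim.

In the second case, take $q=1$. The $2\ell$ flat factors contribute at most $n^{2\ell\theta-\ell}$. Bound the product of the two exceptional entries by half the sum of their squares, and sum one such square over the $n^V$ assignments. For a vector, the sum is $O(n^{V-1})$. For a matrix $\MM$ whose two indices are distinct in the pattern, it is at most $n^{V-2}\tr(\MM^T\MM)=O(n^{V-1})$. If the two indices coincide, it is $O(n^{V-2\epsilon})$. Since $V\le\ell$, the claim follows.
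\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
We may condition on $(\AA,\bb)$ and apply an independent Haar rotation $\OO\in SO(n)$. For a bounded matrix $\MM$ and a bounded vector $\vv$, the functions $(\OO\MM\OO^T)_{il}$ and $(\OO\vv)_i$ are $C$-Lipschitz in $\OO$ for the Frobenius norm. Their means are $\mathbf 1_{i=l}\ntr\MM$ and $0$. By concentration on $SO(n)$ \cite{meckes}, each deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2}$. Take $t=n^{\theta-1/2}$, and apply a union bound and the Borel--Cantelli lemma.
\end{proof}

\section{Block reshuffling under the statistic}\label{sec:block}

We generate the permutation of epoch $k$ by giving the samples independent uniform times $u_i\in[0,1)$ and using them in increasing order of $u_i$. Fix an integer $B$ and put $\delta=1/B$. Sample $i$ belongs to block $a(i)=\lfloor Bu_i\rfloor$. For $0\le a<B$, define
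\[
\PP_a=\diag(\mathbf 1_{a(i)=a}),\qquad\DD_a=\delta^{-1}\PP_a-\II,\qquad\gamma_a=\gamma(k+a\delta).
\]
The entries of $\DD_a$ are centered. \emph{Block reshuffling} processes each block in a single step:
\begin{equation}\label{eq:block}
\yy_{a+1}=\yy_a-\delta\gamma_a\AA^T\eeta_a,\qquad\eeta_a=\delta^{-1}\PP_a(\AA\yy_a-\bb).
\end{equation}
The first epoch starts from $\xx_0$, and each later epoch starts from the previous $\yy_B$. In this section $B$ is fixed, and $o(1)$ denotes a quantity that tends to $0$ in probability as $n\to\infty$.

Let $e_{j,a}(y)=\prod_{j\le l<a}(1-\delta\gamma_ly)$. Given a measure $\nu$, the discrete versions of \eqref{eq:volterra}--\eqref{eq:var} are
\begin{align}
\Psi^B_a&=\int\fp_\lambda[e_{0,a}^2]\,\nu(\dif\lambda)+\delta\sum_{j<a}\gamma_j^2\,\fk[e_{j+1,a}^2]\,\Psi_j^B,
\qquad\qquad
\chi_a^B(\lambda)=\delta\sum_{j<a}\gamma_j\,\fp_\lambda[e_{0,j}],\label{eq:dvolterra}\\
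g_a^B(\lambda)&=\delta\sum_{j<a}\gamma_j^2\,\fp_\lambda[e_{j+1,a}^2]\,\Psi_j^B
-\delta^2\sum_{j,l<a}\gamma_j\gamma_l\,\fp_\lambda[e_{j+1,a}e_{l+1,a}]\int\fp_{\lambda'}[e_{0,j}]\,\fp_{\lambda'}[e_{0,l}]\,\nu(\dif\lambda').\label{eq:dvar}
\end{align}

\subsection{One epoch}

\begin{proposition}\label{prop:epoch}
Suppose Assumptions~\ref{ass:norm}--\ref{ass:stat} hold. Let $\yy_0$ be deterministic and bounded, and suppose that $\rr=\AA\yy_0-\bb$ satisfies the bound on $\rr_0$ in Assumption~\ref{ass:deloc}. Let $\nu$ be the spectral measure of $\rr$. Then:
\begin{enumerate}
\item $\delta\|\eeta_a\|^2=\Psi_a^B+o(1)$ for $0\le a<B$.
\item $\cR(\yy_a)=\cR\big(\yy_0-\AA^T\chi_a^B(\GG)\rr\big)+\frac12\ntr\big(\XX g_a^B(\GG)\big)+o(1)$ for $0\le a\le B$.
\item For each fixed $m$ and $\theta>0$, the vector $\GG^m(\AA\yy_B-\bb)$ is $\theta$-flat with probability tending to $1$.
\item $\|\PP_a(\GG-\II)\eeta_a\|^2\le4\|\GG-\II\|^2\,\Psi_a^B+o(1)$ for $0\le a<B$.
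\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Removing the self-interaction.} Let $\Theta$ be the strictly lower triangular $B\times B$ matrix with entries $\Theta_{aj}=-\delta\gamma_j\mathbf 1_{j<a}$. It acts on the block index of a family $\eeta=(\eeta_a)_{a<B}$, and so it commutes with $\GG$, which acts on the sample index. Since $\Theta$ is nilpotent, every power series in $\Theta$ is a finite sum. By \eqref{eq:block}, $\AA\yy_a-\bb=\rr+\GG(\Theta\eeta)_a$. Define
\[
\rrho_a=\rr+\big((\GG-\kappa(\Theta))\Theta\eeta\big)_a,\qquad\oomega_a=\DD_a\rrho_a .
\]
The vector $\rrho_a$ differs from $\AA\yy_a-\bb$ by a linear combination of the $\eeta_j$ with $j<a$. These are annihilated by $\PP_a$, \emph{because no sample is used twice}. Hence
\[
\eeta_a=\delta^{-1}\PP_a\rrho_a=\rrho_a+\oomega_a .
\]
Substituting the definition of $\rrho_a$ gives $\big(\II-\Theta(\GG-\kappa(\Theta))\big)\eeta=\mathbf 1\rr+\oomega$, where $\mathbf 1\rr$ is the constant family. By \eqref{eq:appell},
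\begin{equation}\label{eq:solved}
\eeta=\bar\eeta+\sum_{m\ge0}\Theta^mp_m(\GG)\oomega,\qquad
\rrho=\bar\eeta+\sum_{m\ge1}\Theta^mp_m(\GG)\oomega,\qquad
\bar\eeta_a=\sum_{m\ge0}(\Theta^m\mathbf 1)_a\,p_m(\GG)\rr .
\end{equation}

\emph{Step 2. Cancellations.} A \emph{word} is a vector of the form
\[
p_{m_1}(\GG)\DD_{a_1}\,p_{m_2}(\GG)\DD_{a_2}\cdots p_{m_\ell}(\GG)\DD_{a_\ell}\,f(\GG)\rr,\qquad\ell\ge0,\quad m_1,\dots,m_\ell\ge1,
\]
where $f$ is a polynomial of bounded degree with bounded coefficients. The sum defining $\rrho$ in \eqref{eq:solved} starts at $m=1$. By induction on $a$, each $\rrho_a$ is therefore a combination of boundedly many words, with bounded deterministic coefficients. All deterministic factors of a word are $\theta$-flat, for every $\theta>0$.

Let $\ww$ be a bounded deterministic vector. Let $\MM$ be either $p_m(\GG)\XX p_{m'}(\GG)$ or $p_m(\GG)p_{m'}(\GG)$. Then
\begin{equation}\label{eq:cancel}
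\ww^T\oomega_a=o(1),\qquad
\rrho_a^T\DD_a\rrho_a=o(1),\qquad
\oomega_a^T\MM\oomega_j=\ntr(\MM)\,\oomega_a^T\oomega_j+o(1).
\end{equation}
Indeed, the three quantities $\ww^T\DD_a\rrho_a$, $\rrho_a^T\DD_a\rrho_a$ and $\rrho_a^T\DD_a(\MM-\ntr(\MM)\II)\DD_j\rrho_j$ expand into forms \eqref{eq:Z} with at most one exceptional factor. Lemma~\ref{lem:cancel}, with $\theta$ small, shows that they tend to $0$ in $L^2$.

Put $c_a=\delta\|\eeta_a\|^2$. Since $\delta^{-1}\PP_a=\II+\DD_a$, the second relation in \eqref{eq:cancel} gives $c_a=\|\rrho_a\|^2+o(1)$ and $\rrho_a^T\oomega_a=o(1)$. Hence
\begin{equation}\label{eq:diag}
\|\rrho_a\|^2=c_a+o(1),\qquad\|\oomega_a\|^2=\delta^{-1}c_a-c_a+o(1).
\end{equation}

\emph{Step 3. Closing the equations.} For a series $f(z,w)=\sum f_{mm'}z^mw^{m'}$ and a $B\times B$ matrix $N$, write
\[
f\{N\}=\sum_{m,m'}f_{mm'}\Theta^mN(\Theta^T)^{m'} .
\]
This action satisfies $(fg)\{N\}=f\{g\{N\}\}$. Introduce the $B\times B$ Gram matrices
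\[
\Lambda=(\eeta_a^T\eeta_j),\qquad E=(\bar\eeta_a^T\bar\eeta_j),\qquad W=(\oomega_a^T\oomega_j).
\]
The blocks are disjoint, so $\Lambda=\delta^{-1}\diag(c_a)$.

Let $\bm Y$ be $\XX$ or $\II$, and insert \eqref{eq:solved} into $\eeta_a^T\bm Y\eeta_j$. By \eqref{eq:cancel}, the cross terms are $o(1)$, and the terms quadratic in $\oomega$ reduce to traces. With Lemma~\ref{lem:appell}(3), we obtain
\begin{equation}\label{eq:Y}
(\eeta_a^T\bm Y\eeta_j)=(\bar\eeta_a^T\bm Y\bar\eeta_j)+\frac{\ntr(\bm YF(z,w;\GG))}{1-Q(z,w)}\{W\}+o(1).
\end{equation}
For $\bm Y=\II$, Lemma~\ref{lem:appell}(2) gives $\ntr F=1$. Therefore
\begin{equation}\label{eq:W}
W=(1-Q)\{\Lambda-E\}+o(1).
\end{equation}
Substituting this into \eqref{eq:Y} with $\bm Y=\XX$ gives
\begin{equation}\label{eq:X}
(\eeta_a^T\XX\eeta_j)=(\bar\eeta_a^T\XX\bar\eeta_j)+\ntr\big(\XX F(z,w;\GG)\big)\{\Lambda-E\}+o(1).
\end{equation}
By Lemma~\ref{lem:appell}(3) again, $(1-Q)\{E\}=(\rr^TF(z,w;\GG)\rr)\{\mathbf 1\mathbf 1^T\}$. By \eqref{eq:diag}, $W_{aa}=\Lambda_{aa}-c_a+o(1)$. So the diagonal of \eqref{eq:W} reads
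\begin{equation}\label{eq:c}
c_a=\big((\rr^TF\rr)\{\mathbf 1\mathbf 1^T\}\big)_{aa}+\big(Q\{\Lambda\}\big)_{aa}+o(1).
\end{equation}

\emph{Step 4. Identifying the terms.} Solving the triangular system with matrix $I-y\Theta$ gives, for $j<a$,
\begin{equation}\label{eq:euler}
\sum_my^m(\Theta^m\mathbf 1)_a=e_{0,a}(y),\qquad
\delta\sum_{l<a}\gamma_l\sum_my^m(\Theta^m)_{lj}=\delta\gamma_j\,e_{j+1,a}(y).
\end{equation}
The first identity holds for $0\le a<B$ and the second for $a\le B$. When $a<B$, the left side of the second equals $-\sum_my^m(\Theta^{m+1})_{aj}$.

The coefficients of $F$ and $Q$ depend only on $m+m'$, so these series act through $\fp_\lambda$ and $\fk$ applied to products of the polynomials in \eqref{eq:euler}. Thus \eqref{eq:c} is the recursion \eqref{eq:dvolterra} for $\Psi^B$, up to $o(1)$. That recursion is triangular, which proves claim 1.

Next, $\bar\eeta_j=\fp_{\GG}[e_{0,j}]\rr$, so
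\[
\yy_a=\yy_0-\AA^T\chi^B_a(\GG)\rr-\delta\sum_{j<a}\gamma_j\AA^T(\eeta_j-\bar\eeta_j).
\]
Expand $\cR$ around the deterministic part. The linear term is $o(1)$ by \eqref{eq:solved} and \eqref{eq:cancel}. By \eqref{eq:X} and \eqref{eq:euler}, the quadratic term is
\[
\frac{\delta^2}{2}\sum_{j,l<a}\gamma_j\gamma_l\,\ntr\big(\XX\,\fp_{\GG}[e_{j+1,a}e_{l+1,a}]\big)\,(\Lambda-E)_{jl}+o(1).
\]
By claim 1, this equals $\frac12\ntr(\XX g_a^B(\GG))+o(1)$. This proves claim 2.

\emph{Step 5. Claims 3 and 4.} Every polynomial is a linear combination of $1,p_1,p_2,\dots$. Hence $\GG^m(\AA\yy_B-\bb)$ is a combination of words and of vectors $\DD_a\times(\text{word})$. An entry of a word with $\ell\ge1$ is a form \eqref{eq:Z} in which $\ww$ is a row of $p_{m_1}(\GG)$, so all its factors are flat. Lemma~\ref{lem:cancel}(1) with $q$ large, Markov's inequality and a union bound prove claim 3.

Finally, $\bm\zeta=(\GG-\II)\oomega_a=p_1(\GG)\DD_a\rrho_a$ is a combination of words. So Lemma~\ref{lem:cancel} gives
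\[
\|\PP_a\bm\zeta\|^2=\delta\|\bm\zeta\|^2+\delta\,\bm\zeta^T\DD_a\bm\zeta=\delta\|\bm\zeta\|^2+o(1).
\]
Since $\eeta_a=\rrho_a+\oomega_a$, it follows that
\[
\|\PP_a(\GG-\II)\eeta_a\|^2\le2\|\GG-\II\|^2\big(\|\rrho_a\|^2+\delta\|\oomega_a\|^2\big)+o(1).
\]
Claim 4 now follows from \eqref{eq:diag} and claim 1.
\end{proof}

\subsection{Several epochs}

Define $(\bar\xx^B_t,v^B_t)$ at the grid times $t=k+a\delta$ as in Definition~\ref{def:hrr}, with \eqref{eq:mean} and \eqref{eq:var} replaced by
\[
\bar\xx^B_t=\bar\xx^B_k-\AA^T\chi_a^B(\GG)(\AA\bar\xx^B_k-\bb),\qquad
v_t^B=(1-\lambda\chi_a^B)^2v_k^B+g_a^B .
\]
Here $\Psi^B$ and $g^B$ are computed from the measure $\nu_k^B$ given by \eqref{eq:nu}. Define $\Omega^B_t$ by \eqref{eq:Omega}. We write $\yy_t$, $\eeta_t$ and $\Psi^B_t$ for the quantities with index $a$ in epoch $k$.

\begin{proposition}\label{prop:multi}
Suppose Assumptions~\ref{ass:norm}--\ref{ass:stat} hold, and fix an integer $T$. At every grid time $t\le T$,
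\[
\cR(\yy_t)=\Omega_t^B+o(1),\qquad\delta\|\eeta_t\|^2=\Psi^B_t+o(1),
\]
and claim 4 of Proposition~\ref{prop:epoch} holds. Moreover, $\Omega_t^B-\Omega_t\to0$ and $\Psi^B_t-\Psi_t\to0$ as $B\to\infty$, uniformly in $n$ and in the grid times $t\le T$. The functions $\Omega$ and $\Psi$ are bounded and equicontinuous on each epoch, uniformly in $n$.
\end{proposition}

\begin{proof}
We use induction on the epoch, for all admissible statistics at once. For fixed $B$ and $T$, the iterates are bounded deterministically. Each conclusion of Proposition~\ref{prop:epoch} uses only finitely many powers of $\GG$ and one sufficiently small $\theta$. By claim 3, that proposition therefore applies conditionally on the past, on an event of probability tending to $1$.

It expresses the statistics of the new epoch in terms of the following functions of the starting point $\yy$, where $f$ ranges over finitely many polynomials:
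\[
\cR\big(\yy-\AA^T\chi^B_a(\GG)(\AA\yy-\bb)\big),\qquad(\AA\yy-\bb)^Tf(\GG)(\AA\yy-\bb).
\]
These are admissible quadratics. Their matrices $\XX$ are $(\II-\GG\chi_a^B(\GG))\XX(\II-\GG\chi_a^B(\GG))$ and $2\GG^2f(\GG)$. The induction hypothesis replaces the second function by $\int f\dif\nu_k^B$. Applied to the first, it produces $\cR(\bar\xx^B_t)$ and the term $(1-\lambda\chi^B_a)^2v^B_k$. This completes the induction.

As $B\to\infty$, the difference between $e_{j,a}(y)$ and $\exp(-(\Gamma_{k+a\delta}-\Gamma_{k+j\delta})y)$ tends to $0$, uniformly in $j\le a$ and $|y|\le C$. By \eqref{eq:functional}, all coefficients in \eqref{eq:dvolterra}--\eqref{eq:dvar} converge uniformly to those in \eqref{eq:volterra}--\eqref{eq:var}. The latter are bounded and equicontinuous, uniformly in $n$, and the sums are Riemann sums. The discrete Gr\"onwall inequality gives the convergence of $\Psi^B$ in one epoch. It follows that $\bar\xx^B$ converges, that $v^B$ converges uniformly on $[0,\|\GG\|]$, and that $\nu^B_{k+1}$ converges in total variation. Repeating this over $T$ epochs proves the remaining claims.
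\end{proof}

\section{Main technical argument}\label{sec:main}

It remains to compare RR with block reshuffling. We do this in sample space, where the errors from different blocks are orthogonal.

We use one elementary identity. Let $\JJ$ be symmetric with zero diagonal, and let $\LL_{il}=\JJ_{il}\mathbf 1\{l\text{ precedes }i\}$ for a uniformly random order. A given index precedes $i$ with probability $\frac12$, and two given indices both do so with probability $\frac13$. Hence, for fixed $\ww$,
\begin{equation}\label{eq:perm}
\E\|\LL\ww\|^2=\tfrac13\|\JJ\ww\|^2+\tfrac16\sum_{i,l}\JJ_{il}^2w_l^2 .
\end{equation}
The same identity holds if $\JJ$ is block diagonal and the order is uniform within each block.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $T$ to be an integer. Run RR and block reshuffling with the same times $u_i$. In this proof, constants may depend on $T$ but not on $B$.

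\emph{Step 1. An epoch as a triangular system.} Consider an epoch that RR starts at $\xx$ and block reshuffling starts at $\yy$. Let $\DDelta$ be the diagonal matrix of the learning rates that RR applies to the samples. Let $h_i$ be $\DDelta_{ii}$ times the residual of sample $i$ when it is used. The epoch ends at $\xx-\AA^T\hh$, and
\[
(\DDelta^{-1}+\LL)\hh=\AA\xx-\bb,\qquad\LL_{il}=\GG_{il}\mathbf 1\{u_l<u_i\}.
\]
In the same way, block reshuffling ends at $\yy-\AA^T\hh^B$, where $\hh^B=\delta\sum_a\gamma_a\eeta_a$ and
\[
(\DDelta_B^{-1}+\LL^B)\hh^B=\AA\yy-\bb,\qquad
\LL^B_{il}=\GG_{il}\mathbf 1\{a(l)<a(i)\},\qquad\DDelta_B=\diag(\gamma_{a(i)}).
\]
The symmetric part of $\DDelta^{-1}+\LL$ is $\DDelta^{-1}+\frac12(\GG-\diag\GG)$. We have $\GG\succeq0$, $\max_i\GG_{ii}\to1$ and $\max_{[0,T]}\gamma<2$. So this symmetric part is at least $c\II$ for large $n$, and
\begin{equation}\label{eq:inverse}
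\|(\DDelta^{-1}+\LL)^{-1}\|\le C .
\end{equation}
In particular, the iterates of RR are bounded up to time $T$. Subtracting the two systems gives
\begin{equation}\label{eq:compare}
\|\hh-\hh^B\|\le C\Big(\|\xx-\yy\|+\|\DDelta^{-1}-\DDelta_B^{-1}\|\,\|\hh^B\|+\|(\LL-\LL^B)\hh^B\|\Big).
\end{equation}

\emph{Step 2. The error terms.} By Proposition~\ref{prop:multi}, with probability tending to $1$,
\begin{equation}\label{eq:hB}
\|\PP_a\hh^B\|^2=\delta\gamma_a^2\cdot\delta\|\eeta_a\|^2\le C\delta\quad\text{for all }a,\qquad\text{and so}\qquad\|\hh^B\|\le C .
\end{equation}
By the Glivenko--Cantelli theorem, the rank of sample $i$ divided by $n$ is uniformly close to $u_i$. Since $1/\gamma$ is uniformly continuous on $[0,T]$, we get $\|\DDelta^{-1}-\DDelta_B^{-1}\|\le\epsilon_B$ with probability tending to $1$, where $\epsilon_B\to0$ as $B\to\infty$.

For the last term of \eqref{eq:compare}, condition on the block labels of all epochs. This fixes $\hh^B$ and leaves the order within each block uniform. Apply \eqref{eq:perm} with $\JJ=\sum_a\PP_a(\GG-\diag\GG)\PP_a$. Since $\|\diag\GG-\II\|\to0$, claim 4 of Proposition~\ref{prop:epoch} gives
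\[
\|\JJ\hh^B\|^2=\delta^2\sum_a\gamma_a^2\|\PP_a(\GG-\II)\eeta_a\|^2+o(1)\le C\delta+o(1).
\]
Given $a(l)$, the sum $\sum_i\JJ_{il}^2=\sum_{i\ne l}\GG_{il}^2\mathbf 1_{a(i)=a(l)}$ has independent terms of size at most $n^{2\theta-1}$, and its mean is at most $\delta\|\GG\|^2$. By Hoeffding's inequality, it is at most $\delta\|\GG\|^2+o(1)$, uniformly in $l$.

Hence, with probability tending to $1$, the conditional expectation of $\|(\LL-\LL^B)\hh^B\|^2$ is at most $C\delta$. By Markov's inequality, $\|(\LL-\LL^B)\hh^B\|\le\delta^{1/4}$ outside an event of probability at most $C\delta^{1/2}+o(1)$.

\emph{Step 3. Conclusion.} Apply \eqref{eq:compare} in each of the $T$ epochs in turn. Outside an event of probability at most $C\delta^{1/2}+o(1)$, in every epoch,
\[
\|\xx-\yy\|+\|\hh-\hh^B\|\le C(\epsilon_B+\delta^{1/4}).
\]
At time $k+t$ with $t\in[0,1)$, the iterate of RR is $\xx-\AA^T\PP\hh$, where $\PP$ projects onto the first $\lfloor tn\rfloor$ samples. Let $a=\lfloor Bt\rfloor$. With probability tending to $1$, for all $t$, the projection $\PP$ differs from $\sum_{j<a}\PP_j$ only on the blocks $a-1$, $a$ and $a+1$. By \eqref{eq:hB}, the iterate is within $C(\epsilon_B+\delta^{1/4})$ of $\yy_a$. In the same way, the accumulated squared residual $\|\DDelta^{-1}\PP\hh\|^2$ is within $C(\epsilon_B+\delta^{1/4})$ of $\delta\sum_{j<a}\delta\|\eeta_j\|^2$.

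The statistic $\cR$ is Lipschitz on bounded sets, uniformly in $n$. Apply Proposition~\ref{prop:multi}, let $n\to\infty$, and then let $B\to\infty$.
\end{proof}

\section{Limiting risk}\label{sec:limit}

In this section $\gamma$ is constant. An epoch of RR is then an affine map $\xx\mapsto\MM\xx+\bm g$, and the maps of different epochs are i.i.d. The matrix $\MM$ preserves the row space of $\AA$.

\begin{lemma}\label{lem:contract}
In the setting of Theorem~\ref{thm:limit}, for all large $n$ and all $\ww$ in the row space of $\AA$, we have $\E\|\MM\ww\|^2\le(1-c)\|\ww\|^2$. The constant $c$ depends only on $\gamma$ and on the bounds for the nonzero spectrum of $\GG$.
\end{lemma}

\begin{proof}
Run one epoch from $\ww$ with $\bb=0$, and put $\rr=\AA\ww$. The residuals at the times of use form the vector $\bm\varrho=(\II+\gamma\LL)^{-1}\rr$. Summing the change in squared norm over the steps gives
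\[
\|\ww\|^2-\|\MM\ww\|^2=\sum_i\gamma(2-\gamma\GG_{ii})\varrho_i^2\ge c\|\bm\varrho\|^2 .
\]
By \eqref{eq:perm} for the reversed order, $\E\|\LL^T\rr\|^2\le\|\GG\|^2\|\rr\|^2$. Therefore
\[
\|\rr\|^2=\E\langle(\II+\gamma\LL^T)\rr,\bm\varrho\rangle\le(1+\gamma\|\GG\|)\,\|\rr\|\,(\E\|\bm\varrho\|^2)^{1/2}.
\]
Finally, $\|\rr\|^2\ge c\|\ww\|^2$ by the spectral gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1. Coupling.} Fix $k$. For $j\le k$, let $\xx^{(j)}$ be the result of starting from $\xx_0$ and applying only the last $j$ of the first $k$ epochs. Then $\xx^{(k)}=\xx_{kn}$, and $\xx^{(j)}$ has the law of $\xx_{jn}$.

The difference $\xx^{(j+1)}-\xx^{(j)}$ is a product of $j$ independent copies of $\MM$, applied to the displacement of $\xx_0$ in one further independent epoch. That displacement lies in the row space and is bounded, by \eqref{eq:inverse}. Lemma~\ref{lem:contract} gives $\E\|\xx^{(j+1)}-\xx^{(j)}\|^2\le C(1-c)^j$. Summing over $j$ bounds the second moments of the iterates, and gives
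\begin{equation}\label{eq:couple}
\E\big|\cR(\xx_{kn})-\cR(\xx^{(K)})\big|\le Ce^{-cK}\qquad\text{for all }k\ge K .
\end{equation}

\emph{Step 2. Transfer to the homogenized equations.} Fix $n$, and let $N\to\infty$ in the enlarged problem
\[
\OO(\AA\otimes\II_N),\qquad\OO(\bb\otimes\ee_1),\qquad\xx_0\otimes\ee_1,\qquad
\TT\otimes\II_N,\qquad\uu\otimes\ee_1,
\]
where $\OO$ is Haar distributed on $SO(nN)$. The enlarged problem has the same norms, the same $\mu$ and the same curve $\Omega$ as the original one. By Lemma~\ref{lem:inv}, it satisfies the hypotheses of Theorem~\ref{thm:main} almost surely. This is so for every choice of $\bb$, $\xx_0$ and quadratic $\cR$. Theorem~\ref{thm:main}, \eqref{eq:couple} and Fatou's lemma give
\begin{equation}\label{eq:cauchy}
|\Omega_k-\Omega_K|\le Ce^{-cK}\qquad\text{for all }k\ge K,
\end{equation}
with constants independent of $n$.

Return to the original problem. For epochs $k\le K$, apply Theorem~\ref{thm:main}. For $k>K$, apply it at epoch $K$ and use \eqref{eq:couple} and \eqref{eq:cauchy}. Letting $n\to\infty$ and then $K\to\infty$ proves the uniform convergence in the theorem.

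\emph{Step 3. The limit.} Fix $n$. Equations \eqref{eq:mean} and \eqref{eq:var} read
\[
\bar\rr_{k+1}=\sm(\GG)\bar\rr_k,\qquad v_{k+1}=\sm^2v_k+\int\cC(\cdot,\lambda')\,\nu_k(\dif\lambda').
\]
On the finite-dimensional space of functions on the nonzero spectrum, define
\[
\mathcal Tv=\sm^2v+\int\cC(\cdot,\lambda')\lambda'^2v(\lambda')\,\mu(\dif\lambda').
\]
Temporarily take $\bb=0$, and let $\xx_0$ be an eigenvector of $\AA^T\AA$ with eigenvalue $\lambda>0$. Apply Lemma~\ref{lem:contract} to the enlarged problem. It shows that $\Omega_k\to0$ for every quadratic that vanishes at $0$.

Linear statistics then give $|\sm(\lambda)|<1$, and the statistics $(\AA\xx)^Tf(\GG)(\AA\xx)$ give $\nu_k\to0$. The density of $\nu_k$ with respect to $\lambda'^2\mu(\dif\lambda')$ evolves by $\mathcal T$, and it starts from a multiple of the indicator of $\lambda$. These indicators span the space, so $\mathcal T$ has spectral radius less than $1$.

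For general $\bb$ and $\xx_0$, it follows that $\bar\xx_k\to\xx^\star$. The spectral measure of $\bar\rr_k$ tends to a mass $2\cL(\xx^\star)$ at $0$. Hence $v_k$ converges, on the nonzero spectrum, to the unique solution of $v=\mathcal Tv+2\cL(\xx^\star)\cC(\cdot,0)$. This is \eqref{eq:fredholm}. The value $v_k(0)$ does not enter $\Omega_k$, because $\XX=\AA\TT\AA^T$. So $\Omega_k\to\Omega_\infty$, at the rate given by \eqref{eq:cauchy}.
\end{proof}

\section{Small learning rates and the Gaussian model}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Put $\xi=\lambda-1$ and $\xi'=\lambda'-1$. By Lemma~\ref{lem:appell}, the expansions below are uniform in $n$. From \eqref{eq:volterra},
\[
\Psi_u^{\lambda'}=1-2\gamma\xi'u+\gamma^2\big(2p_2(\lambda')u^2+\kappa_2u\big)+O(\gamma^3).
\]
Up to $O(\gamma^3)$, the two integrals in \eqref{eq:C} equal
\begin{align*}
&1-\gamma(\xi+\xi')+\gamma^2\big(\tfrac23p_2(\lambda)+\tfrac23p_2(\lambda')+\tfrac23\xi\xi'+\tfrac12\kappa_2\big),\\
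&1-\gamma(\xi+\xi')+\gamma^2\big(\tfrac7{12}p_2(\lambda)+\tfrac13p_2(\lambda')+\tfrac14\xi'^2+\tfrac56\xi\xi'\big).
\end{align*}
Since $p_2(\lambda)=\xi^2-\kappa_2$, subtracting gives
\[
\cC(\lambda,\lambda')=\frac{\gamma^4}{12}\big((\lambda-\lambda')^2+\kappa_2\big)+O(\gamma^5).
\]
Also $1-\sm(\lambda)^2=2\gamma\lambda+O(\gamma^2)$, and $\lambda$ is bounded below. Taking suprema in \eqref{eq:fredholm} first shows that $v_\infty=O(\gamma^3)$. Substituting this back gives
\[
\lambda v_\infty(\lambda)=\frac{\gamma^3}{12}\cL(\xx^\star)(\lambda^2+\kappa_2)+O(\gamma^4).
\]
The claim follows from $\frac12\ntr(\XX v_\infty(\GG))=\frac1{2n}\tr(\TT\HH v_\infty(\HH))$, because $\HH$ has rank at most $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
We use standard facts about Wishart matrices \cite{baisilverstein}. Almost surely, $\mu$ converges to the Marchenko--Pastur law with free cumulants $\kappa_m=\alpha^{m-1}$. The distance from the nonzero eigenvalues to the interval $I=[(\sqrt\alpha-1)^2,(\sqrt\alpha+1)^2]$ tends to $0$. Also
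\[
2\cL(\xx^\star)\to\frac{\sigma^2(\alpha-1)}{\alpha},\qquad\|\xx^\star-\bbeta\|^2\to\frac{\sigma^2}{\alpha(\alpha-1)} .
\]
By Lemma~\ref{lem:inv}, Theorem~\ref{thm:limit} applies. By Lemma~\ref{lem:appell}(1), the functions $\varphi$, $\cK$, $\sm$ and $\cC$ converge locally uniformly to those of the limiting law. We now estimate these limits.

\emph{Step 1. Explicit formulas.} We have $\kappa(z)=1/(1-\alpha z)$, so
\[
\cK(s)=\alpha e^{-\alpha s},\qquad p(z;\lambda)=\frac{1-\alpha z}{1-(\alpha+\lambda-1)z+\alpha\lambda z^2}.
\]
The second formula is equivalent to \eqref{eq:osc}. The Volterra equation has an exponential kernel, and its solution is
\begin{equation}\label{eq:gvolterra}
\Psi^{\lambda'}_t=\varphi_{2\gamma t}(\lambda')+\gamma^2\alpha\int_0^te^{-\gamma(2-\gamma)\alpha(t-u)}\varphi_{2\gamma u}(\lambda')\dif u .
\end{equation}
For $\lambda\in I$, put $\zeta=\frac12(\alpha+\lambda-1)$. Then $|\alpha-\zeta|\le\sqrt\alpha$, the number $\omega=\sqrt{\alpha-(\alpha-\zeta)^2}$ is real, and
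\[
\varphi_s(\lambda)=e^{-\zeta s}\Big(\cos\omega s+(\alpha-\zeta)\frac{\sin\omega s}{\omega}\Big),\qquad
|\varphi_s(\lambda)|\le(1+\sqrt\alpha\,s)\,e^{-(\alpha-\sqrt\alpha)s}.
\]
Integrating \eqref{eq:osc} gives $\int_0^\infty\varphi_s(\lambda)\dif s=1/\lambda$. Thus $\sm(\lambda)=\lambda\int_\gamma^\infty\varphi_s(\lambda)\dif s=O(e^{-c\alpha})$ on $I$. By \eqref{eq:gvolterra} and \eqref{eq:C}, we also have $\cC=O(e^{-c\alpha})$ on $I\times I$.

At $\lambda'=0$, equations \eqref{eq:osc} and \eqref{eq:gvolterra} give
\[
\varphi_s(0)=\frac{\alpha-e^{-(\alpha-1)s}}{\alpha-1},\qquad
\Psi^0_t=\frac{2\alpha}{(\alpha-1)(2-\gamma)}+O(e^{-c\alpha t}).
\]
In particular, $\cC(\cdot,0)$ is bounded on $I$. Taking suprema in \eqref{eq:fredholm}, we conclude that on the nonzero spectrum
\[
v_\infty=2\cL(\xx^\star)\,\cC(\cdot,0)+O(\sigma^2e^{-c\alpha})+o(1).
\]

\emph{Step 2. The risk of RR.} For $\cR(\xx)=\|\xx-\bbeta\|^2$, we have $\Omega_\infty=\|\xx^\star-\bbeta\|^2+\int\lambda v_\infty\dif\mu$. By Lemma~\ref{lem:appell}(2), $\int\lambda\varphi_s(\lambda)\dif\mu=e^{-\alpha s}$ for the limiting law. Therefore
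\begin{align*}
\int\lambda\,\cC(\lambda,0)\dif\mu
&=\gamma^2\int_0^1e^{-2\gamma\alpha(1-u)}\Psi^0_u\dif u-\gamma^2\Big(\int_0^1e^{-\gamma\alpha(1-u)}\varphi_{\gamma u}(0)\dif u\Big)^2\\
&=\frac{\gamma}{(2-\gamma)(\alpha-1)}-\frac1{(\alpha-1)^2}+O(e^{-c\alpha}).
\end{align*}
Multiply by $\sigma^2(\alpha-1)/\alpha$ and add $\sigma^2/(\alpha(\alpha-1))$. This gives the formula for RR.

\emph{Step 3. Sampling with replacement.} The value agrees with \cite{ppap}; we include a direct derivation. For large $n$ we have $\gamma\max_i\|\aa_i\|^2<2$, so the chain contracts in mean square. Its stationary law has mean $\xx^\star$. With $\rr^\star=\AA\xx^\star-\bb$, its covariance $\bm S$ satisfies
\[
\HH\bm S+\bm S\HH=\gamma\sum_i\big(\aa_i^T\bm S\aa_i+(r_i^\star)^2\big)\aa_i\aa_i^T .
\]
By the concentration argument of Lemma~\ref{lem:inv}, $\|\aa_i\|^2\to1$ and $\aa_i^T\HH^{-1}\aa_i\to1/\alpha$, uniformly in $i$. Put $w=\tr(\HH\bm S)+\|\rr^\star\|^2$. Taking the trace of the equation against $\II$ and against $\HH^{-1}$ gives
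\[
2(w-\|\rr^\star\|^2)=(\gamma+o(1))w,\qquad2\tr\bm S=(\gamma/\alpha+o(1))w .
\]
Hence $\tr\bm S=\gamma\|\rr^\star\|^2/(\alpha(2-\gamma))+o(1)$. Adding $\|\xx^\star-\bbeta\|^2$ gives the stated value.

Finally, $\frac{\gamma}{2-\gamma}-\frac{\alpha}{\alpha-1}$ is at most $-\frac1{\alpha-1}$ when $\gamma\le1$, and it tends to a positive limit as $\alpha\to\infty$ when $\gamma>1$. In both cases it dominates the exponentially small error.
\end{proof}

\end{document}
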